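\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\numberwithin{equation}{section}

\newcommand \Q{{\mathbb Q}}
\newcommand \Z{{\mathbb Z}}
\newcommand \chr{{\mathrm{char}}}
\newcommand \Hom{{\mathrm{Hom}}}
\newcommand \Soc{{\mathrm{Soc}}}
\newcommand \A{{\mathrm{A}}}
\newcommand \F{{\mathrm{F}}}
\newcommand \T{{\mathrm{T}}}
\newcommand \core{{\mathrm{core}}}

\begin{document}

\title[Faithful irreducible representations]{A short construction of faithful irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short, self-contained proof of Szechtman's theorem on the
existence of a faithful irreducible representation, over a prescribed field, of a
group with essential socle. We do the same for his partial converse.
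\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of when a group $G$, finite or
not, acts faithfully and irreducibly on a vector space over a given
field $K$. Szechtman \cite{Sz} gave sufficient conditions in terms of
the minimal normal subgroups of $G$, and our purpose is to simplify
the proof of his theorem. Earlier work is reviewed in~\S\ref{sec:rev}.

The minimal normal subgroups of $G$ generate its socle $\Soc(G)$,
which is called essential if $N\cap\Soc(G)\neq 1$ whenever
$1\neq N\unlhd G$. The abelian ones generate a subgroup $\A(G)$, the
torsion abelian ones a subgroup $\T(G)$, and the torsion-free abelian
ones a subgroup $\F(G)$. We write $\Pi(G)$ for the set of primes that
occur as orders of elements of $\T(G)$, and $\core_G(S)$ for the
largest normal subgroup of $G$ inside a subgroup $S$. Modules are left
modules and direct products are restricted.

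The main theorem of \cite{Sz} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Sz}}]\label{main} A group $G$ has a
faithful irreducible representation over a field $K$ whenever the
following four conditions hold.

(1) The socle of $G$ is essential.

(2) In case $\chr(K)=p>0$, each non-abelian minimal normal subgroup of
$G$ which is a $p$-group and is not finitely generated has a
non-trivial irreducible representation over $K$.

(3) $\chr(K)\notin\Pi(G)$.

(4) There is $S\leq \T(G)$ with $\core_G(S)=1$ and $\T(G)/S$ locally
cyclic.
\end{theorem}

We obtain the representation as $KG/J$ for a maximal left ideal $J$,
which is chosen in a single step. The data prescribing $J$ are one
linear character of $\A(G)$ and, for each non-abelian minimal normal
subgroup $M$, a non-trivial irreducible module for some subgroup of
$M$.

For completeness, we also prove the partial converse. It plays no
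part in the proof of Theorem~\ref{main}.

\begin{theorem}[{\cite[Theorem 1.2]{Sz}}]\label{conv} Assume that each
minimal normal subgroup of $G$ lying in $\T(G)$ has a centralizer of
finite index in $G$. If $G$ has a faithful irreducible representation
over $K$, then conditions (3) and (4) hold.
\end{theorem}

Besides Zorn's Lemma and elementary facts about groups, fields and
cardinals, we use only two textbook results.

\smallskip

(R1) A module that is the sum of a family of irreducible submodules is
the direct sum of a subfamily, and each of its non-zero submodules
contains an irreducible one \cite[Ch.~XVII, \S2]{L}.

(R2) A divisible abelian group is a direct sum of copies of $\Q$ and
of Pr\"ufer groups $\Z_{q^\infty}$, for various primes $q$
\cite[Theorem 23.1]{Fu}.

\section{A review of earlier proofs}\label{sec:rev}

For finite groups, condition (4) goes back to Weisner \cite{W}, and an
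equivalent criterion is due to Gasch\"utz \cite{G}; the history is
told in \cite[\S2]{Sz}. Tushev \cite{T} passed to infinite groups,
assuming their minimal normal subgroups to be finite. A counterpart for
unitary representations of countable groups was proved by Bekka and de
la Harpe \cite{Bd}. Szechtman and Tushev \cite{ST} later showed that
(4) is necessary whenever (3) holds, and they quote
Theorem~\ref{main} for sufficiency. The only proof of
Theorem~\ref{main} that we know of is the original one, which rests on
the eleven auxiliary results of \cite[\S\S4--6]{Sz}.

We keep the general plan of \cite{Sz}, which is to prescribe the action
inside the socle and then enlarge a left ideal. The proof becomes
simpler in three respects.

First, no restriction of scalars is needed. In \cite[\S5]{Sz}, modules
are built over cyclotomic extensions of $K$ and brought down to $K$ by
a theorem of Clifford type. Here roots of unity are used only for
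abelian subgroups, and the modules they give are fields, irreducible
over $K$ from the start.

Second, one character takes care of all of $\A(G)$. In \cite{Sz} the
primary components of $\T(G)$ are treated one at a time, and $\F(G)$
has two separate treatments, for countably many and for infinitely many
irreducible factors. The two ways of making a character span a field
that appear in Lemma~\ref{ab}, and the use of independent subgroups of
a multiplicative group, come from \cite[Lemmas 6.1 and 6.3]{Sz}. They
merge into one argument once the rational and Pr\"ufer factors of that
group are counted together. This also covers a case missed in the arXiv
version of \cite{Sz}. If $I$ indexes the factors of $\F(G)$, the proof
of \cite[Lemma 6.3]{Sz} starts from an extension of $K$ of cardinality
$|I|$, and there is none when $\aleph_0<|I|<|K|$.

Third, we build no irreducible module for the socle or for its
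non-abelian part. Lemma~\ref{glue} is applied once, in place of the
repeated use of \cite[Lemmas 4.3 and 4.4]{Sz}, whose statements it
combines. Its proof carries the product of functionals in
\cite[Lemma 4.1]{Sz} directly to $KG$. Faithfulness then follows from a
remark on centralizers, with no need to describe the normal subgroups
of $G$ inside $\Soc(G)$.

The finitely generated case of Lemma~\ref{nonab} is a known result,
quoted from Passman in \cite{Sz}; we include the standard argument in
the style of Nakayama's Lemma. In the proof of Theorem~\ref{conv}, the
use of a maximal ideal of $K\T(G)$ and of the submodule spanned by
$(N-1)V$ follows \cite[Theorem 1.3]{ST}, while a sum over a finite
subgroup replaces \cite[Proposition 2.4]{ST}.

\section{Modules with prescribed submodules}

\begin{lemma}\label{glue} Let $H=\prod_{i\in I}H_i$ be a direct
product of subgroups of $G$, and let $V_i$ be an irreducible
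$KH_i$-module for each $i\in I$. Then some irreducible $KG$-module
contains, for every $i$, a $KH_i$-submodule isomorphic to $V_i$.
\end{lemma}

\begin{proof} Choose $v_i\in V_i$ and a linear functional
$f_i:V_i\to K$ with $f_i(v_i)=1$. The annihilator $J_i$ of $v_i$ is a
maximal left ideal of $KH_i$, and $KH_i/J_i\cong V_i$. Define a linear
functional $f:KG\to K$ by
$$
f(g)=\begin{cases} \prod_i f_i(h_iv_i) & \text{if } g=\prod_i h_i\in H,\ h_i\in H_i,\\
0 & \text{if } g\in G\setminus H.\end{cases}
$$
Almost all factors of the product equal $1$. Let $g\in G$ and
$r\in J_i$. If $g\notin H$ then $f(gr)=0$, because $gH_i$ misses $H$.
If $g=\prod_j h_j\in H$ then $f(gr)$ is a multiple of
$f_i(h_irv_i)=0$. Thus $f$ vanishes on $\sum_i KG\,J_i$, while
$f(1)=1$. Hence $\sum_i KG\,J_i$ lies in a maximal left ideal $J$ of
$KG$. The maximality of $J_i$ gives $J\cap KH_i=J_i$, so $V_i$ embeds
in $KG/J$.
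\end{proof}

\section{The abelian part of $\Soc(G)$}

Normal subgroups with trivial intersection centralize each other. In
particular, $\A(G)$ is abelian, and under conjugation it is a sum of
irreducible $\Z G$-modules. An abelian minimal normal subgroup has no
proper non-trivial characteristic subgroup, so it either has prime
exponent or is torsion-free and divisible, that is, a $\Q$-vector
space. By (R1),
\begin{equation}\label{dec}
\A(G)=\T(G)\times\F(G),\qquad \F(G)=\prod_{i\in I}A_i,
\end{equation}
where each $A_i$ is an irreducible $\Z G$-module and a $\Q$-vector
space.

\begin{lemma}\label{ab} Assume (3) and (4). Then $\A(G)$ has an
irreducible module $E$ over $K$ whose kernel contains no non-trivial
normal subgroup of $G$.
\end{lemma}

\begin{proof} Let $\overline K$ be an algebraic closure of $K$, and let
$I$ be as in (\ref{dec}). If $|I|\leq|\overline K|$, put
$L=\overline K$. Otherwise, let $L$ be an algebraic closure of the
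rational function field $K(t_i:i\in I)$, so that $|L|=|I|$.

By (R2), the multiplicative group $L^*$ is a direct product
$\prod_{j\in\Omega}D_j$, where each $D_j$ is isomorphic to $\Q$ or to a
Pr\"ufer group, and so is a non-trivial quotient of $\Q$. The set
$\Omega$ is infinite, since $L^*$ has elements of infinitely many prime
orders. As the $D_j$ are countable, $|\Omega|=|L|$. We may therefore
assume that
$$
I\subseteq\Omega,\qquad\text{and that } I=\Omega \text{ if } L\neq\overline K.
$$
For each $i\in I$ choose an epimorphism $\chi_i:A_i\to\Q\to D_i$.

Each primary component of $\T(G)/S$ is elementary abelian and locally
cyclic. Hence $\T(G)/S$ is a direct product of groups of distinct prime
orders, none equal to $\chr(K)$ by (3). So there is a homomorphism
$\T(G)\to L^*$ with kernel $S$. Together with the $\chi_i$, it defines
a homomorphism $\chi:\A(G)\to L^*$.

Let $E$ be the $K$-subalgebra of $L$ spanned by the values of $\chi$.
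It is a field, because either $L$ is algebraic over $K$ or $\chi$ is
onto $L^*$. Let $\A(G)$ act on $E$ by multiplication through $\chi$.
The submodules are the ideals of $E$, so this module is irreducible,
and its kernel is $\ker\chi$.

By (R1), it remains to show that $\ker\chi$ contains no minimal normal
subgroup $N$ of $G$. Such an $N$ cannot lie in $\T(G)$, as
$\core_G(S)=1$. So it lies in $\F(G)$, and its projection to some $A_i$
is a non-zero submodule, hence all of $A_i$. But then $\chi(N)$
projects onto $\chi_i(A_i)=D_i\neq 1$, a contradiction.
\end{proof}

\section{The non-abelian part of $\Soc(G)$}

A non-abelian minimal normal subgroup of $G$ is perfect and has trivial
center, since its derived subgroup and its center are normal in $G$.

\begin{lemma}\label{nonab} Assume (2), and let $M$ be a non-abelian
minimal normal subgroup of $G$. Then some subgroup $H_M$ of $M$ has a
non-trivial irreducible module $V_M$ over~$K$.
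\end{lemma}

\begin{proof} Suppose that some cyclic subgroup of $M$ maps onto a group
of prime order $q\neq\chr(K)$. It then acts non-trivially and
irreducibly on the field $K[\zeta]$, with a generator acting as a
primitive $q$th root of unity $\zeta$.

Otherwise $\chr(K)=p>0$ and $M$ is a $p$-group. We take $H_M=M$, and
by (2) we may assume that $M=\langle x_1,\dots,x_n\rangle$. The
augmentation ideal $\Delta=\sum_k KM(x_k-1)$ is a non-zero finitely
generated $KM$-module, so it has an irreducible quotient $V_M$. The map
$x\mapsto x-1+\Delta^2$ is a homomorphism from the perfect group $M$ to
the additive group $\Delta/\Delta^2$, and is therefore zero. Thus
$\Delta^2=\Delta$, whence $\Delta V_M=V_M\neq 0$, and $M$ acts
non-trivially on $V_M$.
\end{proof}

\section{Faithful irreducible representations}

\begin{proof}[Proof of Theorem \ref{main}] Let $M$ range over the
non-abelian minimal normal subgroups of $G$. These subgroups and
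$\A(G)$ centralize one another, so any $g\in\Soc(G)$ can be written as
a finite product $g=a\prod_M g_M$ with $a\in\A(G)$ and $g_M\in M$.
Conjugation by $g$ and by $g_M$ agree on $M$, and $M$ has trivial
center. Therefore
\begin{equation}\label{cent}
g \text{ centralizes } M\quad\Longrightarrow\quad g_M=1.
\end{equation}
Taking $g=1$, we see that the product of $\A(G)$ and the $M$ is
direct.

Apply Lemma~\ref{glue} to the subgroup $\A(G)\times\prod_M H_M$ and to
the modules $E$ and $V_M$ of Lemmas~\ref{ab} and~\ref{nonab}. Let $N$
be the kernel of the resulting irreducible representation of $G$. Since
$V_M$ is non-trivial, $N$ does not contain $M$. So $N\cap M=1$ and $N$
centralizes $M$, for every $M$. By (\ref{cent}), the normal subgroup
$N\cap\Soc(G)$ of $G$ lies in $\A(G)$. It acts trivially on $E$, so it
is trivial by Lemma~\ref{ab}. Now (1) gives $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}] Let $V$ be an irreducible
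$KG$-module on which $G$ acts faithfully, and let $0\neq v\in V$.

Suppose that $\chr(K)=p\in\Pi(G)$. By (R1), $\T(G)$ contains a minimal
normal subgroup $P$ of $G$ of exponent $p$. It is abelian and generated
by a finite conjugacy class, so it is finite. The additive group
generated by the orbit $Pv$ is then a non-trivial finite $p$-group, and
counting orbits shows that $P$ fixes a non-zero vector in it. The fixed
points of $P$ form a $KG$-submodule of $V$, so $P$ acts trivially on
$V$. This contradiction proves (3).

Next, choose a maximal ideal $J$ of the commutative ring $K\T(G)$
containing the annihilator of $v$, and put
$S=\{x\in\T(G)\,|\,x-1\in J\}$. The torsion group $\T(G)/S$ embeds in
the multiplicative group of the field $K\T(G)/J$, so it is locally
cyclic. Suppose that $N=\core_G(S)\neq 1$. The vectors $(x-1)w$, with
$x\in N$ and $w\in V$, span a non-zero $KG$-submodule, which must be
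$V$. Write $v=\sum_{k=1}^n(x_k-1)w_k$ with $x_k\in N$ and $w_k\in V$,
and let $\sigma\in K\T(G)$ be the sum of the elements of the finite
group $X=\langle x_1,\dots,x_n\rangle$. Then $\sigma v=0$, so
$\sigma\in J$. But $X\leq S$ gives $\sigma\equiv|X|\pmod J$, and
$|X|\neq 0$ in $K$ by (3). This contradiction proves (4).
\end{proof}

\begin{note}{\rm Both algebraic and transcendental fields $E$ have to be
allowed in Lemma~\ref{ab}. Let $A$ be a $\Q$-vector space of infinite
dimension $\kappa$ and let $G=A\rtimes\Q^*$, so that $\A(G)=\F(G)=A$.
Let $\chi:A\to E^*$ be a homomorphism with $\core_G(\ker\chi)=1$, whose
values span the field $E$ over $K$. Sending $a$ to the map
$r\mapsto\chi(ra)$ embeds $A$ in $\Hom(\Q,E^*)$. Thus
$\kappa\leq|E|^{\aleph_0}$, and $E/K$ cannot be algebraic if
$\kappa>|\overline K|^{\aleph_0}$. On the other hand,
$\dim_K E\leq\kappa$. So $E/K$ must be algebraic if $\kappa<|K|$,
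because for transcendental $t$ the elements $(t-c)^{-1}$, $c\in K$, are
linearly independent over $K$.}
\end{note}

\end{document}
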